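\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[title]{appendix}
\usepackage{natbib}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lU}{\underline{U}}
\newcommand{\uU}{\overline{U}}
\newcommand{\cO}{\mathcal{O}}

\title{Ambiguous Persuasion of an Unknown Receiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender commits to a public ambiguous experiment, and a dynamically consistent receiver responds with an ex-ante plan. The sender knows neither his utility nor his prior. I characterize what she can make him do. On any compact set of receiver types without a dominant action, a continuous assignment of outcomes to types can be approximately implemented if and only if it avoids dominated actions, gives each type at least his no-information payoff, and treats equivalent decision problems alike. No other constraint links the types. Under a mild identification condition, the sender therefore does as well as if she knew the receiver. The result holds for a sender who can concentrate her belief on one experiment. Given a repeatable source of ambiguity, it also holds for a maxmin sender, as soon as the receiver perceives some ambiguity that she does not. The no-gain theorem of \citet{cheng2020} is thus the boundary case of an all-or-nothing law.
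\end{abstract}

\newpage
\section{Introduction}

A persuader rarely knows exactly whom she is addressing. In Bayesian persuasion \citep{kg2011} this is costly. All listeners attach the same likelihoods to a public message, and a menu of experiments must be incentive compatible. The sender generally cannot give each type of receiver the information she would have chosen for him alone \citep{kmzl2017,btxz2022,kosterina2022}. Can ambiguous communication remove this constraint?

Much is known about ambiguous communication with a \emph{known} receiver. \citet*{bll2019} (BLL henceforth) show that it can help when both players have maxmin expected utility (MEU) preferences and the receiver optimizes after each message. \citet{cheng2020} shows that the gain disappears when the receiver instead chooses a message-contingent plan ex ante, and traces BLL's gain to dynamic inconsistency. \citet*{ckmr2024} (CKMR henceforth) show that gains can return for a sender with smooth ambiguity preferences, although never when the receiver has two actions. In each case the experiment is tailored to the receiver's preferences.

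This paper keeps the ex-ante formulation and lets the receiver's utility and prior be \textbf{unknown to the sender}. The main result, Theorem \ref{thm:main}, is a complete characterization of what a single public ambiguous experiment can approximately implement. The sender can assign a different outcome to each of a continuum of types, subject to three conditions. No type takes a dominated action. No type does worse than by ignoring her. Types who face the same decision problem, up to units and the names of the actions, behave alike. The incentive constraints across types, which are the usual difficulty in persuading a privately informed receiver, disappear. The reason is that each type interprets the messages through his own worst-case experiment, and the sender can design these interpretations separately. An example shows how.

\begin{example}\label{ex:intro}
The state is $G$ or $B$ with equal probability. The receiver accepts or rejects, and rejecting pays zero. He is equally likely to be eager, with payoffs $(2,-1)$ from accepting in states $(G,B)$, or cautious, with payoffs $(1,-2)$. The sender wants the cautious type to accept and the eager type to reject.
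\end{example}

If she knew the type, Bayesian persuasion would get her the desired action with probability $3/4$. Not knowing it, she succeeds with probability at most $1/2$, because the eager type accepts whenever the cautious type does. A menu does not help: adding the two incentive constraints shows that the eager type accepts at least as often.

Suppose instead that she announces that one of the following three experiments is in use, and that she herself is nearly sure it is $\pi^\circ$.
\begin{center}
\begin{tabular}{cc|cccc}
 & & $m_1$ & $m_2$ & $m_3$ & $m_4$\\ \hline
$\pi^\circ$ & $G$ & $.60$ & $0$ & $.40$ & $0$\\
 & $B$ & $0$ & $.60$ & $.40$ & $0$\\ \hline
$\pi_E$ & $G$ & $.50$ & $0$ & $0$ & $.50$\\
 & $B$ & $0$ & $.05$ & $.05$ & $.90$\\ \hline
$\pi_C$ & $G$ & $.05$ & $0$ & $.05$ & $.90$\\
 & $B$ & $0$ & $.50$ & $0$ & $.50$
\end{tabular}
\end{center}
The eager type's unique best response to $\pi_E$ is to accept after $m_1$ and $m_4$. This plan pays him $.55$ under $\pi_E$, $.60$ under $\pi^\circ$ and $.70$ under $\pi_C$, so it is his unique maxmin plan. The cautious type's unique best response to $\pi_C$ is to accept after $m_1$ and $m_3$. It pays him $.05$ under $\pi_C$, $.10$ under $\pi^\circ$ and $.20$ under $\pi_E$, so it is his unique maxmin plan. After $m_3$, then, the cautious type accepts and the eager type rejects. No common belief could produce this. Under $\pi^\circ$ the sender succeeds with probability $.7$, and Theorem \ref{thm:main} lets her approach $3/4$.

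\bigskip

Theorem \ref{thm:value} draws the consequence for payoffs. Suppose the sender knows only which actions are undominated and how the receiver ranks them in one state. Then one sequence of ambiguous experiments approaches, against \emph{every} type, the best payoff she could guarantee if she knew that type. She needs no distribution over types. Nor does she need to know how the receiver weighs worst cases against best cases.

Theorem \ref{thm:zeroone} returns to the case in which both players are MEU decision makers. Ambiguity comes from repeated draws from an urn, and the players' sets of possible compositions overlap. If the sender's set contains the receiver's, Cheng's bound applies: she cannot beat Bayesian persuasion even against a known type. In every other case Theorem \ref{thm:value} applies in full. Dynamic consistency alone thus gives the receiver little protection. Indeed, it can make him easier to persuade than BLL's receiver (Section \ref{sec:discussion}).

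Section \ref{sec:literature} discusses earlier work, and Section \ref{sec:model} sets up the game. Section \ref{sec:main} states the results and proves Theorem \ref{thm:main}. Section \ref{sec:discussion} discusses their scope. The remaining proofs are in the appendix.

\subsection{Related Literature}\label{sec:literature}

The closest result is in CKMR (Appendix B). They solve the problem of an ambiguity-neutral sender facing one known MEU receiver. She puts almost all her weight on one experiment and adds a second, obedient experiment that holds the receiver to his no-information payoff. That device, and the known-type benchmark used below, are theirs up to the treatment of ties. The contribution here is that the known-type solutions for a continuum of receivers can be attained \emph{simultaneously}, with public messages, without reports, and under every optimal plan.

The idea that different types may face different worst cases comes from mechanism design. \citet{dkm2017} use it to raise revenue, and \citet{collina2024} use it in Stackelberg games with finitely many followers. \citet{guo2019} shows that on finite type spaces, ambiguous transfers extract the full surplus exactly when different types hold different beliefs, which weakens the condition of \citet{cm1988}. The requirement below that types be inequivalent plays a similar role. Here there are no transfers, stakes are bounded, and types may form a continuum. The sender sorts types by how much they value information. \citet{br2014} also enlarge the implementable set through ambiguous communication, but they rely on dynamically inconsistent updating.

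Bayesian persuasion of a privately informed receiver is studied by \citet{kmzl2017} and \citet{gs2019}. \citet{kosterina2022} considers an unknown prior, and \citet{btxz2022} consider an unknown utility function. In these papers the sender uses statistical experiments and generally loses from her ignorance.

The proof borrows two tools from elsewhere. The experiments that sort types act as a spherical scoring rule \citep[see][]{gr2007}. The treatment of boundary types adapts the random-radius partitions of \citet{ckr2005}.

\section{The Ex-Ante Formulation with an Unknown Receiver}\label{sec:model}

There are finite sets $\Omega$ of states and $A$ of actions. A receiver with prior $p_r$ and utility $u_r$ is summarized by his \emph{type} $z=(z_a)_{a\in A}$, where $z_a\in\R^\Omega$ is given by
\[
z_a(\omega)=p_r(\omega)u_r(a,\omega).
\]
Throughout, no two actions are duplicates: $z_a\neq z_{a'}$ for $a\neq a'$. Types have the Euclidean topology.

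An \emph{outcome} is a map $\rho:\Omega\to\Delta(A)$. The distance $\|\rho-\rho'\|$ is the largest total variation distance across states. The payoffs of the receiver and the sender are
\[
U_z(\rho)=\sum_{\omega,a}\rho(a|\omega)z_a(\omega),\qquad
S_z(\rho)=\sum_{\omega,a}p(\omega)\rho(a|\omega)u_s(a,\omega,z).
\]
Here $p$ is the sender's prior, and $u_s$ is bounded and continuous in $z$.

The sender chooses a finite message set $M$. A \emph{statistical experiment} is a map $\pi:\Omega\to\Delta(M)$, and a \emph{plan} is a map $f:M\to\Delta(A)$. Together they induce the outcome $\pi f$, with $(\pi f)(a|\omega)=\sum_m\pi(m|\omega)f(m)(a)$. Write $U_z(\pi,f)=U_z(\pi f)$. An \emph{ambiguous experiment} $\Pi$ is a closed convex set of statistical experiments.

A \emph{scheme} is a pair $(\Pi,\pi^\circ)$ with $\pi^\circ\in\Pi$. The sender evaluates plans under $\pi^\circ$. This is the limit of CKMR's model in which she puts almost all her weight on one experiment. Section \ref{sec:robust} extends the results to ambiguity-averse senders. The timing is:
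\begin{enumerate}
\item The sender commits to a scheme without observing $z$.
\item The receiver, who knows $z$, observes the commitment and chooses a plan.
\item The state and the message are drawn, and the plan is carried out.\footnote{Either the receiver can commit, or he updates in a dynamically consistent way, as in \citet{hk2007}.}
\end{enumerate}

The receiver's worst and best payoffs from a plan are
\[
\lU_z(f)=\min_{\pi\in\Pi}U_z(\pi,f),\qquad \uU_z(f)=\max_{\pi\in\Pi}U_z(\pi,f).
\]
A \emph{maxmin plan} maximizes $\lU_z$, as in the MEU model of \citet{gs1989}. A plan $f$ is \emph{$\delta$-dominated} if some plan $g$ has both
\[
\lU_z(g)\geq\lU_z(f)+\delta\quad\text{and}\quad\uU_z(g)\geq\uU_z(f)+\delta .
\]
It is \emph{undominated} if it is not $\delta$-dominated for any $\delta>0$. Every maximizer of $\lambda\lU_z+(1-\lambda)\uU_z$ is undominated, for every $\lambda\in[0,1]$. So is every optimal plan under any other increasing criterion based on the worst and best payoffs \citep{ah1972}.

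The receiver's payoffs with no information and with full information are
\[
N_z=\max_a\sum_\omega z_a(\omega),\qquad F_z=\sum_\omega\max_a z_a(\omega).
\]
He is \emph{responsive} if $F_z>N_z$, that is, if no action is optimal in every state. An action is \emph{best at} a likelihood vector $q\in\R^\Omega_+$ if it maximizes $q\cdot z_a$. It is \emph{essential} if it is uniquely best at some $q$. One can always take such a $q$ in the interior $\Delta^\circ(\Omega)$ of the simplex. Let $E(z)$ be the set of essential actions. The \emph{acceptable} outcomes are
\[
\cO(z)=\{\rho:\ \rho(E(z)|\omega)=1\text{ for all }\omega,\ \ U_z(\rho)\geq N_z\}.
\]
Acceptability is much weaker than obedience. It asks only that the outcome as a whole be as good as ignoring the sender.

Two responsive types $z$ and $z'$ are \emph{equivalent} if there are $c>0$, $b\in\R^\Omega$ and a bijection $\varphi:E(z)\to E(z')$ such that
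\[
z'_{\varphi(a)}=c\,z_a+b\qquad\text{for all }a\in E(z).
\]
The \emph{relabeling} $\varphi$ is unique by Lemma \ref{lem:basic} below. For an outcome or a plan that uses only actions in $E(z)$, write $\varphi\rho$ or $\varphi f$ for its relabeled version.

\section{What the Sender Can Implement}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $K$ be a compact set of responsive types, and let $z\mapsto\rho_z$ be a continuous map from $K$ to outcomes. The following are equivalent.
\begin{enumerate}[(i)]
\item For every $\epsilon>0$ there is a scheme such that $\|\pi^\circ f-\rho_z\|<\epsilon$ for every $z\in K$ and every maxmin plan $f$ of $z$.
\item For every $\epsilon>0$ there are a scheme and $\delta>0$ such that $\|\pi^\circ f-\rho_z\|<\epsilon$ for every $z\in K$ and every plan $f$ that is not $\delta$-dominated for $z$.
\item $\rho_z\in\cO(z)$ for every $z\in K$, and $\rho_{z'}=\varphi\rho_z$ whenever $z,z'\in K$ are equivalent with relabeling $\varphi$.
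\end{enumerate}
\end{theorem}

If no two types in $K$ are equivalent, condition (iii) is a separate condition on each type. Whatever the sender can do to each receiver alone, she can then do to all of them at once.

To state the consequence for payoffs, define
\[
W(z)=\max_{\rho\in\cO(z)}S_z(\rho).
\]
If every action that is ever best for $z$ is essential, as is generically the case, then $W(z)$ is at least the value of Bayesian persuasion against the known type $z$. A scheme's \emph{guarantee} against $z$ is the minimum of $S_z(\pi^\circ f)$ over the undominated plans $f$ of $z$.

Call a set $T$ of types \emph{identified} if $S_{z'}(\varphi\rho)=S_z(\rho)$ for all equivalent responsive $z,z'\in T$ and all $\rho\in\cO(z)$. This excludes, for instance, two types who differ only by exchanging the names of two actions that the sender values differently. By Theorem \ref{thm:main}, she cannot treat such types separately. When $u_s$ does not depend on $z$, each of the following is sufficient for identification (see Appendix \ref{app:value}).
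\begin{enumerate}[(a)]
\item The receiver's utility is known, and his full-support prior is arbitrary.
\item All responsive types in $T$ have the same essential actions, and they rank these actions strictly and identically in one fixed state.
\end{enumerate}
With two actions, (b) says only that the sender knows which action the receiver prefers in one state.

\begin{theorem}\label{thm:value}
\leavevmode
\begin{enumerate}[(i)]
\item No scheme guarantees more than $W(z)$ against $z$, even if it is designed for $z$ alone.
\item Let $T$ be identified and a countable union of compact sets. There is one sequence of schemes whose guarantees converge to $W(z)$ for every $z\in T$.
\item If, in addition, $T$ is compact and its types are responsive and have the same essential actions, the convergence can be made uniform on $T$.
\end{enumerate}
\end{theorem}

Part (iii) says that the sender's worst-case regret from not knowing the receiver can be made arbitrarily small. By part (ii) and bounded convergence, the same sequence is asymptotically optimal for every distribution over $T$.

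The proof of Theorem \ref{thm:main} has three ingredients. The experiment $\pi^\circ$ almost reveals the state. The other experiments in $\Pi$ send the messages of $\pi^\circ$ only rarely, but give them other meanings, chosen to induce the desired actions. These experiments also contain a larger component that sorts the types, so that the worst case for $z$ is an experiment designed for a type close to $z$, and so is the best case. Finally, a receiver may lie on the boundary between two groups of types for which the messages have different meanings. To handle this, each message carries a random label, and the boundaries move with the label. Every type is then away from all boundaries for most labels.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For $q\in\R^\Omega_+$ let
\[
h_z(q)=\max_a q\cdot z_a,\qquad r_z(q)=\sum_\omega q(\omega)\max_a z_a(\omega)-h_z(q)\geq0 .
\]
Thus $r_z(q)$ is the loss from seeing a message with likelihood vector $q$ instead of seeing the state. Note that $r_z(\mathbf 1)=F_z-N_z$.

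\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[(i)]
\item At every $q$ some essential action is best. Every action is weakly dominated, state by state, by a mixture of essential actions.
\item Responsive types $z,z'$ are equivalent if and only if $r_{z'}=c\,r_z$ for some $c>0$. In that case, if $a$ is uniquely best for $z$ at $q\in\Delta^\circ(\Omega)$, then $\varphi(a)$ is uniquely best for $z'$ at $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Ties occur only on finitely many hyperplanes, so the vectors with a unique best action are dense. The first claim follows by continuity. It gives $\max_{a\in E(z)}q\cdot(z_a-z_{a'})\geq0$ for every action $a'$ and every $q\in\Delta(\Omega)$. The minimax theorem then gives the second claim.

(ii) If the types are equivalent, (i) gives $h_{z'}(q)=c\,h_z(q)+q\cdot b$, and hence $r_{z'}=c\,r_z$. Conversely, $r_{z'}=c\,r_z$ gives the same identity for $h_{z'}$, with $b(\omega)=\max_a z'_a(\omega)-c\max_a z_a(\omega)$.

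Suppose the identity holds and $a$ is uniquely best for $z$ at $q\in\Delta^\circ(\Omega)$. Then $h_{z'}$ is linear near $q$, with gradient $c\,z_a+b$. Every action $a'$ that is best for $z'$ at $q$ therefore has $z'_{a'}=c\,z_a+b$. There are no duplicates, so there is exactly one such $a'$. This defines an injection $E(z)\to E(z')$. Exchanging $z$ and $z'$ shows that it is a bijection. This proves both claims.
\end{proof}

\begin{lemma}\label{lem:necessary}
Under any scheme, every type $z$ has a maxmin plan $f$ that uses only essential actions. For such a plan, $\pi^\circ f\in\cO(z)$. If $z'$ is equivalent to $z$, then $\varphi f$ is a maxmin plan of $z'$.
\end{lemma}

\begin{proof}
Take any maxmin plan and replace each action by a dominating mixture of essential actions. This lowers the payoff under no experiment, so the resulting plan $f$ is maxmin. A constant plan secures $N_z$, so $U_z(\pi^\circ,f)\geq\lU_z(f)\geq N_z$. Finally, every plan $g$ that uses only essential actions satisfies $U_{z'}(\pi,\varphi g)=c\,U_z(\pi,g)+\sum_\omega b(\omega)$ for all $\pi$. Such plans attain the maxmin value for both types.
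\end{proof}

The main step is the following result, which glues type-by-type solutions into one scheme.

\begin{proposition}\label{prop:glue}
Let $K$ be a nonempty compact set of responsive types. Let $Q$ be a relatively open subset of $K\times\Delta(A)^\Omega$ whose sections $Q(z)$ are convex. Suppose that for every $z\in K$ there is $\rho\in\cO(z)$ such that $\varphi\rho\in Q(z')$ for every $z'\in K$ equivalent to $z$. Then there are a scheme and $\delta>0$ such that, for every $z\in K$, every plan $f$ with $\pi^\circ f\notin Q(z)$ is $\delta$-dominated.

Moreover, $\Pi$ is the convex hull of finitely many experiments, and every message that $\pi^\circ$ can send has positive probability in every state under every $\pi\in\Pi$.
\end{proposition}

\begin{proof}
Let
\[
B=\max_{z\in K}\sum_\omega\Big(\max_a z_a(\omega)-\min_a z_a(\omega)\Big),\qquad \Gamma=\min_{z\in K}(F_z-N_z)>0 .
\]
Any two payoffs of a type in $K$ differ by at most $B$, and $r_z\leq B$ on $\Delta(\Omega)$. Fix a dense sequence $q_1,q_2,\dots$ in $\Delta(\Omega)$ and define
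\[
x_z=\big(2^{-t}r_z(q_t)\big)_{t\geq1}\in\ell^2,\qquad \hat x_z=x_z/|x_z|,\qquad d(y,z)=|\hat x_y-\hat x_z| .
\]
The map $z\mapsto x_z$ is continuous and does not vanish on $K$. So $d$ is a continuous pseudometric on $K$. By Lemma \ref{lem:basic}(ii), $d(y,z)=0$ exactly when $y$ and $z$ are equivalent. Finally, let $Q'=\{(z,\rho)\in Q:U_z(\rho)>N_z\}$. This set is also relatively open and has convex sections.

\medskip\noindent\emph{Step 1: Scripts.}
A \emph{script} of length $k$ is a map $s:\Omega\times\{1,\dots,k\}\to\Delta^\circ(\Omega)$. Suppose $z$ has a unique best action at every $s(\omega,j)$. Let $\rho^s_z(a|\omega)$ be the fraction of indices $j$ for which that action is $a$. Say that $s$ \emph{works} for $z$ if these best actions are unique and $(z,\rho^s_z)\in Q'$. The set of types for which $s$ works is open in $K$, and $\rho^s_z$ is locally constant on it.

I claim that each $z\in K$ has a script that works on the whole compact set $[z]=\{z'\in K:d(z,z')=0\}$. Take $\rho$ as in the hypothesis. For each $a\in E(z)$ choose $q^a\in\Delta^\circ(\Omega)$ at which $a$ is uniquely best. For $z'\in[z]$, the relabeling $\varphi_{z'}$ sends $a$ to the unique best action of $z'$ at $q^a$. It is therefore locally constant in $z'$, and $\{(z',\varphi_{z'}\rho):z'\in[z]\}$ is a compact subset of $Q$. This inclusion survives small changes in $\rho$ within the outcomes supported on $E(z)$.

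Move $\rho$ slightly toward an outcome that takes a best essential action in each state. Since $F_z>N_z$, this makes $U_z(\rho)>N_z$. Move it slightly again to make its probabilities rational, with common denominator $k$. For $z'\in[z]$,
\[
U_{z'}(\varphi_{z'}\rho)-N_{z'}=c\,\big(U_z(\rho)-N_z\big)>0 .
\]
The script in which $s(\omega,\cdot)$ takes the value $q^a$ exactly $k\rho(a|\omega)$ times thus works on $[z]$.

The function $d(z,\cdot)$ is positive on the compact set where this script fails. Hence the script works on a $d$-ball around $z$. By compactness there are centers $z^1,\dots,z^L\in K$, radii $R_i>0$ and scripts $s_i$ such that the balls $\{z:d(z,z^i)<R_i\}$ cover $K$ and
\[
s_i\text{ works on }K_i=\{z\in K:d(z,z^i)\leq2R_i\}.
\]
By repeating entries, take all scripts to have the same length $k$.

Let $C$ be the set of pairs $(z,\rho)$ with $\rho$ in the convex hull of $\{\rho_z^{s_i}:z\in K_i\}$. It is the union, over nonempty index sets $I$, of continuous images of $(\bigcap_{i\in I}K_i)\times\Delta(I)$. So it is compact. It lies in $Q'$ because the sections of $Q'$ are convex. There are therefore $\xi\in(0,1)$ and $\beta>0$ such that
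\begin{equation}\label{eq:slack}
(z,\rho)\in C,\ \ \|\rho'-\rho\|\leq\xi\quad\Longrightarrow\quad\rho'\in Q(z)\ \text{ and }\ U_z(\rho')\geq N_z+\beta .
\end{equation}

\medskip\noindent\emph{Step 2: Labels.}
Fix an integer $\Lambda\geq2L/\xi$ and let $\tau=\min_iR_i/(3\Lambda)$. For $y\in K$ and a \emph{label} $\ell\in\{1,\dots,\Lambda\}$, define
\[
i(y,\ell)=\min\big\{i:\ d(y,z^i)\leq R_i(1+\ell/\Lambda)\big\}.
\]
This index exists because the balls cover $K$. Also $y\in K_{i(y,\ell)}$.

Call $\ell$ \emph{clear} for $z$ if $|d(z,z^i)-R_i(1+\ell/\Lambda)|>\tau$ for every $i$. For a given $i$, consecutive radii differ by more than $2\tau$, so at most one label violates this inequality. Hence at most $L$ labels are not clear for $z$. By the triangle inequality,
\begin{equation}\label{eq:clear}
\ell\text{ clear for }z,\ \ d(y,z)\leq\tau\quad\Longrightarrow\quad i(y,\ell)=i(z,\ell).
\end{equation}

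\medskip\noindent\emph{Step 3: Experiments that sort the types.}
Choose a finite set $Y\subseteq K$ such that every $z\in K$ is within $d$-distance $\tau/2$ of $Y$. Let $\chi=\min_{z\in K}|x_z|>0$, and choose $J$ with $2^{-J}B\leq\chi\tau^2/8$. Define
\[
P_z(y)=\sum_{t\leq J}\hat x_y(t)\,x_z(t).
\]
The full series equals $|x_z|\,(1-d(y,z)^2/2)$, and its tail lies between $0$ and $2^{-J}B$. So, with $\gamma=\chi\tau^2/4$,
\begin{equation}\label{eq:gap}
d(y,z)>\tau,\ \ d(y',z)\leq\tau/2\quad\Longrightarrow\quad P_z(y')-P_z(y)\geq\gamma .
\end{equation}

Introduce the following \emph{auxiliary messages}: a null message, one revealing message for each state, and test messages $1,\dots,J$. Let $\pi^{\rm null}$ always send the null message, and let $\pi^{\rm full}$ always reveal the state. Given weights $w_t\in[0,2^{-t}]$, consider the experiment that sends test message $t$ with probability $w_tq_t(\omega)$ in state $\omega$, and otherwise reveals the state. Responding optimally to it gives type $z$ the payoff $F_z-\sum_{t\leq J}w_tr_z(q_t)$.

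For $y\in Y$, let $\alpha_y^-$ be this experiment with $w_t=2^{-t}\hat x_y(t)$. Let $\alpha_y^+$ be the one with $w_t=2^{-t}(1-\hat x_y(t))$. These weights are admissible because $0\leq\hat x_y(t)\leq1$. The optimal payoffs from $\alpha_y^-$ and $\alpha_y^+$ are, respectively,
\begin{equation}\label{eq:values}
F_z-P_z(y)\qquad\text{and}\qquad F_z-\sum_{t\leq J}x_z(t)+P_z(y).
\end{equation}

\medskip\noindent\emph{Step 4: The scheme.}
Add the set of \emph{main messages} $M_0=\Omega\times\{1,\dots,k\}\times\{1,\dots,\Lambda\}$. In state $\omega$, with probability $1-\xi/2$, the experiment $\pi^\circ$ sends $(\omega,j,\ell)$ with $(j,\ell)$ uniformly distributed. With probability $\xi/2$ it sends a uniformly distributed main message.

For $y\in Y$, let $\kappa_y$ send the main message $(\omega',j,\ell)$ in state $\omega$ with probability
\[
\frac{s_{i(y,\ell)}(\omega',j)(\omega)}{|M_0|},
\]
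and reveal the state with the remaining probability. Choose $\eta>0$, and then $\zeta>0$, so small that
\begin{equation}\label{eq:small}
\theta:=(\eta+\zeta)B<\min\{\beta,\ \xi\Gamma/2\}\qquad\text{and}\qquad\zeta B<\eta\gamma .
\end{equation}
Since $\Gamma\leq B$, we have $\eta+\zeta<1$. Define
\begin{align*}
\pi_y^-&=(1-\eta-\zeta)\,\pi^{\rm null}+\eta\,\alpha_y^-+\zeta\,\kappa_y,\\
\pi_y^+&=(1-\eta-\zeta)\,\pi^{\rm full}+\eta\,\alpha_y^++\zeta\,\kappa_y .
\end{align*}
Let $\Pi$ be the convex hull of $\pi^\circ$ and the experiments $\pi_y^\pm$, $y\in Y$. Call these experiments the \emph{generators}. Every main message has positive probability in every state under every generator. This proves the last sentence of the proposition.

Fix $z\in K$. The likelihood vector of each auxiliary message is, under every generator, a nonnegative multiple of one fixed vector. Call a plan \emph{tidy} if it takes a best action at that vector after each auxiliary message. Making a plan tidy lowers its payoff under no generator, and leaves its outcome under $\pi^\circ$ unchanged. For every tidy plan $g$, every plan $f$ and every $y\in Y$,
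\begin{gather}
U_z(\pi_y^-,f)\leq N_z+\theta<F_z-\theta\leq U_z(\pi_y^+,g),\label{eq:order}\\
U_z(\pi^\circ,f)\leq F_z-\xi\Gamma/2<F_z-\theta .\label{eq:noise}
\end{gather}

Call $y\in Y$ \emph{near} if $d(y,z)\leq\tau$, and \emph{far} otherwise. Fix $y'\in Y$ with $d(y',z)\leq\tau/2$. For a far $y$ and a tidy plan $g$, I claim that
\begin{equation}\label{eq:far}
U_z(\pi_y^-,g)>U_z(\pi_{y'}^-,g),\qquad U_z(\pi_y^+,f)<U_z(\pi_{y'}^+,g)\ \text{ for every plan }f .
\end{equation}
We may take $f$ to be tidy. In each comparison the null or fully revealing components then contribute equally. By \eqref{eq:gap} and \eqref{eq:values}, the $\alpha$-components differ by at least $\eta\gamma$ in the stated direction. The $\kappa$-components differ by at most $\zeta B$. So \eqref{eq:far} follows from \eqref{eq:small}.

\medskip\noindent\emph{Step 5: Plans that miss the target are dominated.}
Call a main message $(\omega,j,\ell)$ clear if $\ell$ is clear for $z$. Its \emph{scripted action} is the unique best action of $z$ at $s_{i(z,\ell)}(\omega,j)$.

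Suppose a plan takes the scripted action after every clear message. Consider the event that $\pi^\circ$ does not use its noise and draws a clear label. This event is independent of the state and has probability at least $1-\xi/2-L/\Lambda\geq1-\xi$. Conditional on it, the outcome is an average of the outcomes $\rho_z^{s_{i(z,\ell)}}$, and so belongs to the section of $C$ at $z$. By \eqref{eq:slack}, the plan's outcome under $\pi^\circ$ lies in $Q(z)$ and pays at least $N_z+\beta$.

Now let $f$ satisfy $\pi^\circ f\notin Q(z)$. Then $f$ departs from the scripted action after some clear message. Let $g$ be tidy, take the scripted action after every clear message, and agree with $f$ after the other main messages. If $y$ is near, \eqref{eq:clear} shows that under $\pi_y^\pm$ each clear message has a likelihood vector that is a positive multiple of $s_{i(z,\ell)}(\omega,j)$. The scripted action is uniquely best there. Hence
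\begin{equation}\label{eq:near}
U_z(\pi_y^\pm,g)>U_z(\pi_y^\pm,f)\qquad\text{for every near }y .
\end{equation}

Consider worst cases first. We have $U_z(\pi^\circ,g)\geq N_z+\beta>N_z+\theta$. Together with \eqref{eq:order} and \eqref{eq:far}, this shows that the worst generator for $g$ is $\pi_y^-$ for some near $y$. By \eqref{eq:near},
\[
\lU_z(g)=U_z(\pi_y^-,g)>U_z(\pi_y^-,f)\geq\lU_z(f).
\]
Next, every generator gives $f$ strictly less than $\uU_z(g)$. For $\pi^\circ$ and the $\pi_y^-$, this follows from \eqref{eq:order} and \eqref{eq:noise}. For $\pi_y^+$, it follows from \eqref{eq:near} if $y$ is near and from \eqref{eq:far} if $y$ is far. So $\uU_z(g)>\uU_z(f)$.

We have shown that the continuous function
\[
(z,f)\mapsto\max_g\ \min\big\{\lU_z(g)-\lU_z(f),\ \uU_z(g)-\uU_z(f)\big\}
\]
is positive on the compact set $\{(z,f):z\in K,\ \pi^\circ f\notin Q(z)\}$. It is therefore bounded below on that set by some $\delta>0$.
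\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A maxmin plan is undominated, so (ii) implies (i).

Suppose (i) holds, and take the plan $f$ of Lemma \ref{lem:necessary}. Then $\rho_z$ is within $\epsilon$ of $\pi^\circ f\in\cO(z)$. As $\epsilon$ is arbitrary and $\cO(z)$ is closed, $\rho_z\in\cO(z)$. If $z'\in K$ is equivalent to $z$, both $\rho_{z'}$ and $\varphi\rho_z$ are within $\epsilon$ of $\pi^\circ(\varphi f)$, so they are equal. This gives (iii).

Finally, (iii) implies (ii) by Proposition \ref{prop:glue} with $Q(z)=\{\rho:\|\rho-\rho_z\|<\epsilon\}$.
\end{proof}

\subsection{On the Players' Attitudes toward Ambiguity}\label{sec:robust}

The margin $\delta$ makes the construction robust. Consider first the smooth model of \citet{kmm2005}, in which, as in CKMR, the sender chooses common positive weights $\mu$ on the generators. Fix any smooth preference for the sender. Her evaluation of every plan approaches $S_z(\pi^\circ f)$ as $\mu(\pi^\circ)\to1$. A receiver with constant ambiguity aversion $\lambda$ evaluates a plan by
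\[
-\frac1\lambda\log\sum_\pi\mu(\pi)e^{-\lambda U_z(\pi,f)}\ \in\ \Big[\lU_z(f),\ \lU_z(f)+\frac1\lambda\log\frac1{\min_\pi\mu(\pi)}\Big].
\]
Once $\lambda$ is large enough for this interval to be shorter than $\delta$, none of his optimal plans is $\delta$-dominated. Theorem \ref{thm:main}(ii) then applies to him, uniformly over $K$.

Now let both players be MEU decision makers, and model the source of ambiguity explicitly. An urn yields i.i.d.\ draws from a finite set $X$, independently of the state, with an unknown law $\nu\in\Delta(X)$. The sender and the receiver consider closed convex sets of laws $C_s$ and $C_r$. A \emph{protocol} specifies a number of draws $n$ and a statistical experiment $\pi_x$ for each $x\in X^n$. The players do not observe the draws. Under the law $\nu$, the protocol generates
\[
\pi_\nu=\sum_{x\in X^n}\nu^{\otimes n}(x)\,\pi_x .
\]
The receiver chooses $f$ to maximize $\min_{\nu\in C_r}U_z(\pi_\nu,f)$. The sender's payoff against type $z$ is $\min_{\nu\in C_s}S_z(\pi_\nu f)$. A protocol's \emph{guarantee} is the lowest such payoff across the receiver's optimal plans.

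\begin{theorem}\label{thm:zeroone}
Suppose $C_s\cap C_r\neq\emptyset$.
\begin{enumerate}[(i)]
\item If $C_r\subseteq C_s$, then under every protocol, every optimal plan of every type $z$ gives the sender at most the value of Bayesian persuasion against $z$.
\item If $C_r\not\subseteq C_s$, then all three parts of Theorem \ref{thm:value} hold with protocols in place of schemes.
\end{enumerate}
\end{theorem}

Part (i) is the argument of \citet{cheng2020}, whose model corresponds to $C_r=C_s$. Part (ii) shows that there is no intermediate case. Suppose the sender thinks a coin's bias lies in $[.40,.60]$. If the receiver agrees, she gains nothing from ambiguity. If he thinks it lies in $[.40,.61]$, she can approach $W(z)$ without knowing $z$. She does so by using the experiments $\pi_y^\pm$ only after sample frequencies that he considers plausible and she does not. The proof is in Appendix \ref{app:zeroone}.

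\section{Scope of the Results}\label{sec:discussion}

\paragraph{Public Messages Can Replace Private Ones.}
Suppose finitely many receivers hear the same message, and each cares only about the state and his own action. The sender may care about the whole action profile. She can control its joint distribution.

\begin{corollary}\label{cor:audience}
Let $(z^i)_{i\in I}$ be finitely many responsive, pairwise inequivalent types. Let $\sigma:\Omega\to\Delta(A^I)$ have its $i$th marginal in $\cO(z^i)$ for each $i$. For every $\epsilon>0$ there is a public scheme under which every profile of undominated plans induces a joint outcome within $\epsilon$ of $\sigma$.
\end{corollary}

This includes every outcome of private Bayesian persuasion that uses only essential actions. The proof is in Appendix \ref{app:audience}.

\paragraph{Dynamic Consistency Can Help the Sender.}
Suppose the receiver chooses between a safe action, which pays zero, and a risky action, which the sender always prefers. BLL's receiver updates each experiment in $\Pi$ by Bayes' rule and then applies the maxmin criterion. He never takes the risky action after a message at which it has negative expected payoff under $\pi^\circ$. The sender therefore does no better than by announcing $\pi^\circ$ alone, with ties broken in her favor. This holds however uncertain she is about his type.

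Against an ex-ante receiver she can do strictly better. Let the good state have probability $1/4$, and let the risky action pay $(2,-1)$ or $(1,-1)$ in the good and bad states, the two types being equally likely. The best statistical experiment induces the risky action with probability $1/2$. By Theorem \ref{thm:value}, ambiguous experiments approach $\frac12\cdot\frac34+\frac12\cdot\frac12=\frac58$. The comparison between the two formulations in \citet{cheng2020} is thus reversed. The example also shows that CKMR's no-gain result for two actions depends on the receiver being known.

\paragraph{What Is Not Covered.}
Implementation is approximate, and the proof gives no useful bound on the number of messages or on $\delta$. The receiver's prior is unambiguous, in contrast to \citet{cheng2025}. Receivers do not interact strategically. Finally, Theorem \ref{thm:zeroone}(i) evaluates the sender type by type. An MEU sender who averages over types before taking her worst case may be able to hedge across them, as in \citet{collina2024}. I do not characterize her value when $C_r\subseteq C_s$.

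\begin{appendices}

\section{Remaining Proofs}

\subsection{Proof of Theorem \ref{thm:value}}\label{app:value}

\begin{proof}
Part (i) follows from Lemma \ref{lem:necessary}, because a maxmin plan is undominated. For the other parts I use the following consequence of Proposition \ref{prop:glue}.
\begin{quote}
$(*)$ Let $K\subseteq T$ be a compact set of responsive types, and let $w$ be continuous with $w<W$ on $K$. There are a scheme and $\delta>0$ such that $S_z(\pi^\circ f)>w(z)$ whenever $z\in K$ and $f$ is not $\delta$-dominated for $z$.
\end{quote}
To see this, take $Q(z)=\{\rho:S_z(\rho)>w(z)\}$, and let $\rho$ attain $W(z)$. If $z'\in K$ is equivalent to $z$, the relabeling maps $\cO(z)$ onto $\cO(z')$. Since $T$ is identified, it preserves the sender's payoff. So $S_{z'}(\varphi\rho)=W(z')>w(z')$, as the proposition requires.

Next, $W$ is lower semicontinuous on the open set of responsive types. Indeed, the outcomes in $\cO(z)$ with $U_z(\rho)>N_z$ are dense in $\cO(z)$. Each of them is acceptable for all types close to $z$, because essential actions remain essential under small perturbations. If $E(z)$ is constant on $T$, then $\cO$ also has a closed graph on $T$, so $W$ is continuous there. Part (iii) follows from $(*)$ with $w=W-1/n$.

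For part (ii), write the responsive types in $T$ as an increasing union of compact sets $T_n$. This is possible by intersecting a compact exhaustion of $T$ with the sets $\{z:F_z-N_z\geq1/n\}$. Define
\[
w_n(z)=\inf_{y\text{ responsive}}\big\{W(y)+n|y-z|\big\}-1/n .
\]
The function $w_n$ is continuous, and $w_n<W$ on responsive types. Since $W$ is bounded and lower semicontinuous, $w_n\to W$ pointwise there. Apply $(*)$ to $T_n$ and $w_n$. If $T_n$ is empty, use a scheme with a single message. Together with part (i), this gives convergence for every responsive $z\in T$.

If $z$ is not responsive, some action $a^*$ is optimal in every state. It is the only essential action, so $W(z)$ is the sender's payoff when $a^*$ is always taken. Always taking $a^*$ pays the receiver $F_z$ under every experiment. Suppose a plan departs from $a^*$ after a message that $\pi^\circ$ can send. That message has positive probability in every state under every $\pi\in\Pi$, and no action duplicates $a^*$. So the plan pays strictly less than $F_z$ under every $\pi\in\Pi$, and it is dominated. Each scheme in the sequence therefore guarantees exactly $W(z)$.
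\end{proof}

It remains to check that conditions (a) and (b) imply identification. Since $u_s$ does not depend on $z$, it suffices to show that every relabeling is the identity.

Under (b), $\varphi$ is a permutation of the common set of essential actions that preserves a strict ranking. So it is the identity.

Under (a), full-support priors only rescale likelihood vectors, so all types have the same set $E$ of essential actions. Equivalence gives $u_r(\varphi(a),\omega)=c_\omega u_r(a,\omega)+b_\omega$ with $c_\omega>0$, for each $\omega$ and all $a\in E$. An increasing map of the finite set $\{u_r(a,\omega):a\in E\}$ onto itself fixes every point. Hence $u_r(\varphi(a),\cdot)=u_r(a,\cdot)$, and so $\varphi(a)=a$.

\subsection{Proof of Theorem \ref{thm:zeroone}}\label{app:zeroone}

\begin{proof}
(i) The receiver maximizes his minimum payoff over the convex hull of $\{\pi_\nu:\nu\in C_r\}$, which is compact. By the minimax theorem, this hull contains an experiment $\pi^*$ to which every optimal plan $f$ is a best response. Because $C_r\subseteq C_s$, the sender's payoff is at most $S_z(\pi^*f)$. This is at most the value of Bayesian persuasion against $z$.

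(ii) Fix $\nu_0\in C_s\cap C_r$. As in Lemma \ref{lem:necessary}, each type has an optimal plan $f$ that uses only essential actions, and $\pi_{\nu_0}f\in\cO(z)$. So no protocol guarantees more than $W(z)$.

For the other direction, take a scheme and $\delta$ given by $(*)$ for a compact set $K$. Let its generators be $\pi^\circ,\pi^1,\dots,\pi^H$. Choose $\nu_*\in C_r\setminus C_s$. Since $C_r$ is convex and $C_s$ is closed, the points of the segment $[\nu_0,\nu_*]$ that are close to $\nu_*$ lie in $C_r\setminus C_s$. Choose distinct such points $\nu_1,\dots,\nu_H$. Choose $\varrho>0$ so that their Euclidean distances from one another, and from $C_s$, all exceed $2\varrho$.

Consider the protocol that makes $n$ draws, runs $\pi^h$ if the empirical distribution is within $\varrho$ of $\nu_h$, and otherwise runs $\pi^\circ$. Under any law $\nu$, the expected squared distance between the empirical distribution and $\nu$ is at most $1/n$. The distance therefore exceeds $\varrho$ with probability at most $\epsilon_n=1/(n\varrho^2)$. So with probability at least $1-\epsilon_n$, the protocol runs $\pi^h$ under $\nu_h$, and it runs $\pi^\circ$ under any $\nu\in C_s$.

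Every $\pi_\nu$ lies in $\Pi$, and the laws $\nu_0,\dots,\nu_H\in C_r$ approximate all the generators. Hence, with $B$ as in the proof of Proposition \ref{prop:glue},
\[
\lU_z(f)\ \leq\ \min_{\nu\in C_r}U_z(\pi_\nu,f)\ \leq\ \lU_z(f)+B\epsilon_n\qquad\text{for all }z\in K\text{ and all }f .
\]
Once $B\epsilon_n<\delta$, no optimal plan of a type in $K$ is $\delta$-dominated. Moreover, for every type and every plan, the sender's payoff differs from $S_z(\pi^\circ f)$ by at most $2\epsilon_n\sup|u_s|$. The protocol thus guarantees at least $w(z)-2\epsilon_n\sup|u_s|$ on $K$.

An unresponsive type still takes $a^*$ after every message that $\pi^\circ$ can send, because every $\pi_\nu$ lies in $\Pi$. Now replace each scheme in the proof of Theorem \ref{thm:value} by such a protocol, with enough draws that the errors tend to zero. This proves the claim.
\end{proof}

\subsection{Proof of Corollary \ref{cor:audience}}\label{app:audience}

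\begin{proof}
Enlarge the state space to the pairs $(\omega,\mathbf a)\in\Omega\times A^I$ with $\sigma(\mathbf a|\omega)>0$. Define types on it by
\[
\tilde z^i_a(\omega,\mathbf a)=\sigma(\mathbf a|\omega)\,z^i_a(\omega).
\]
We have $\tilde q\cdot\tilde z^i_a=q\cdot z^i_a$, where $q(\omega)=\sum_{\mathbf a}\tilde q(\omega,\mathbf a)\sigma(\mathbf a|\omega)$, and every $q\geq0$ arises in this way. So the essential actions are unchanged. The no-information and full-information payoffs are also unchanged. The new types are pairwise inequivalent, since summing an equivalence over $\mathbf a$ would give an equivalence between the original types.

The outcome that takes action $\mathbf a_i$ in state $(\omega,\mathbf a)$ is acceptable for $\tilde z^i$. By Theorem \ref{thm:main}, there is a scheme on the enlarged space under which every undominated plan of receiver $i$ takes $\mathbf a_i$ with probability above $1-\epsilon/|I|$, in every enlarged state.

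On the original space, let each experiment first draw $\mathbf a$ from $\sigma(\cdot|\omega)$ and then run its enlarged version. Every receiver's payoff from every plan under every experiment is unchanged. A union bound over the receivers completes the proof.
\end{proof}

\end{appendices}
\end{document}
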